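# Higher integrability and pointwise bounds for thermal boundary layers at infinite Prandtl number

Claude

*Autonomous unpublished manuscript*

**Abstract.** For infinite-Prandtl-number convection, Seis proved that $\nabla^nT$ is bounded in $L^{4/n}$ in the boundary layer for $n\le4$, up to an unspecified power of $\ln Ra$. We raise the exponent to $6/n$, replace the vertical integral by a supremum, and treat all orders, with a weight when $n\ge5$. In Seis's norms we reduce the power of the logarithm to $\frac12+\varepsilon$. Horizontal derivatives of every order are bounded pointwise by powers of $\ln Ra$, and in every $L^p$ by powers of $\ln\ln Ra$. These results follow from a pointwise estimate in terms of the shear near the wall, with constants independent of $Ra$. The exponents $6/n$ and $\frac12$ are optimal for passive scalars advected by flows with the same shear bounds.

## 1. Introduction

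### 1.1 Setting

Let $d\ge2$, $x=(y,z)\in\mathbb R^{d-1}\times[0,H]$ and $u=(v,w)$, where $H=Ra^{1/3}\ge16$. We consider
$$
\partial_tT+u\cdot\nabla T=\Delta T,\qquad \nabla\cdot u=0,\qquad -\Delta u+\nabla p=Te_z,
$$
with $T=1$ at $z=0$, $T=0$ at $z=H$, and $u=0$ on both plates. All functions are $\Lambda$-periodic in $y$. As in [S], solutions are smooth for $t\ge0$ and satisfy $0\le T\le1$.

Write $\bar f$ for the horizontal mean, and put
$$
\langle f\rangle=\limsup_{t_1\to\infty}\frac1{t_1}\int_1^{t_1}\bar f\,dt,\qquad L=\ln H .
$$
Constants in $\lesssim$ may depend on $d$, on orders of derivatives and on fixed auxiliary parameters. They never depend on $H$, $\Lambda$ or the solution.

The heat flux $J=\overline{wT}-\partial_z\bar T$ satisfies $\partial_t\bar T+\partial_zJ=0$. This and the energy identity for $T$ give
$$
\Big|\int_1^{t_1}\big(J(t,z)-J(t,0)\big)\,dt\Big|\le H,\qquad 
Nu=\langle-\partial_zT|_{z=0}\rangle=\Big\langle\int_0^H|\nabla T|^2dz\Big\rangle. \tag{1}
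$$

### 1.2 Known results

Assuming $Nu\gtrsim1$, Seis [S, Theorems 1 and 2] proved that for some $\gamma>0$,
$$
\int_0^1\langle|\nabla^nT|^{4/n}\rangle\,dz\lesssim L^\gamma\quad(1\le n\le4),\qquad 
|\langle T\rangle-1+zNu|\lesssim z^3L^\gamma\quad(z\le 1). \tag{2}
$$
His proof uses the shear bound $\int_0^1\langle|\partial_zv|^2\rangle\,dz\lesssim Nu\,L^3$, so it yields no $\gamma$ below $3$.

For the Nusselt number, Otto and Seis [OS] proved $Nu\lesssim(\ln L)^{1/3}$, improving on [CD, DOR]. Chanillo and Malchiodi [CM] have since published the bound $Nu\lesssim1$; see also [S2]. Inserting it into the argument of [S] removes only the factors of $Nu$. We do not use it. To my knowledge, (2) remains the best available estimate for higher derivatives in the layer.

### 1.3 New results

**Theorem 1.** The following bounds hold without any assumption on $Nu$.

**(a)** For all $n\ge1$ and $m\ge0$,
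$$
\Big\langle\sup_{0<z\le1}\big|z^{(n-4)_+}\nabla^n\nabla_y^mT\big|^{6/n}\Big\rangle\lesssim(1+Nu)\,L^{2+3m/n}.
$$

**(b)** For $1\le n\le4$, $4\le q<6$ and $\varepsilon>0$,
$$
\Big\langle\int_0^1|\nabla^nT|^{q/n}dz\Big\rangle\lesssim L^{(q-2)/4+\varepsilon}.
$$

**(c)** For $m\ge1$, $t\ge1$ and $z\le1$, we have $|\nabla_y^mT|\lesssim L^{m/2}$ and $\big|\partial_zT|_{z=0}\big|\lesssim L^{1/3}$ pointwise. For $0<p<\infty$,
$$
\Big\langle\sup_{z\le1}|\nabla_y^mT|^p\Big\rangle\lesssim(\ln L)^{mp/2},\qquad 
\Big\langle\big|\partial_zT|_{z=0}\big|^p\Big\rangle\lesssim(\ln L)^{p/3}.
$$

**(d)** For $0\le z\le1$, we have $\;|\langle1-T\rangle-zNu|\lesssim z^4(\ln L)^{4/3}$.

For $n=1,2,3,4$, part (a) replaces the exponents $4,2,\frac43,1$ in (2) by $6,3,2,\frac32$, and it holds on every horizontal slice. Part (b) with $q=4$ gives $\gamma=\frac12+\varepsilon$. We put vertical integrals inside the bracket, as in (1); the order is immaterial when the time averages converge, and (a) improves (2) in either reading.

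The case $p=1$ of the last bound in (c) recovers the result of [OS]. The quartic order in (d) is the one predicted in [SHWC].

Theorem 1 follows from a pointwise estimate. Let $s(t,y)=\max_{0\le z\le1}|\partial_zv(t,y,z)|$, and let $M_y$ be the centred Hardy–Littlewood maximal operator in $y$. For $t\ge1$ define
$$
\sigma=3+M_ys,\qquad \Sigma(t,y)=\sup_{0<\tau\le1}\frac1\tau\int_{t-\tau}^t\sigma(t',y)\,dt',
$$
$$
\kappa=(\ln\Sigma)^{1/2},\qquad\lambda=(\kappa\Sigma)^{1/3}.
$$
Then $1\le\kappa\le\lambda$. The length $1/\lambda$ is the classical Lévêque thickness for shear $\Sigma$ and horizontal wavenumber $\kappa$.

**Theorem 2.** For all $m,n\ge0$, $t\ge1$, $y\in\mathbb R^{d-1}$ and $0<z\le1$,
$$
|\partial_z^n\nabla_y^mT|\lesssim\kappa^m\lambda^n\Big(1+\frac1{\lambda z}\Big)^{(n-4)_+}, \tag{3}
$$
$$
1-T\lesssim\kappa^{2/3}z,\qquad |w|\lesssim\kappa^2z^2. \tag{4}
$$
Moreover,
$$
\Sigma\lesssim H,\qquad\langle\Sigma^2\rangle\lesssim(1+Nu)L. \tag{5}
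$$

The exponents cannot be improved using only bounds on the velocity of the kind proved here.

**Theorem 3.** Let $1\le n\le4$, $q\ge4$, and let $H$ be large. There is a smooth shear flow $u=S(t)z\,e_1$ with $0\le S\le H$ and $\langle S^2\rangle\le L$, and a solution $0\le T\le1$ of $\partial_tT+u\cdot\nabla T=\Delta T$ in $\{0<z<2\}$ with $T|_{z=0}=1$, such that
$$
\Big\langle\int_0^1|\partial_z^nT|^{q/n}dz\Big\rangle\gtrsim
\begin{cases}L^{(q-2)/4},&q\le6,\\ H^{(q-6)/3},&q>6.\end{cases}
$$

These examples are passive scalars and do not solve the coupled system. Whether the logarithms can be removed for the coupled system is not decided here.

**Method.** Near the wall, the only large part of $\nabla u$ is the shear $\partial_zv$. The horizontal gradient $\nabla_yu$ is bounded by the logarithm of the shear; this is a pointwise version of the frequency splitting in [OS]. A form of Bernstein's method then bounds all horizontal derivatives of $T$. In the estimates for vertical derivatives, the shear multiplies only horizontal derivatives, which produces the power $\Sigma^{1/3}$. Bounding higher derivatives through a local scale defined by maximal functions is in the spirit of [V, Y].

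## 2. The velocity near the wall

Call $\psi$ *clamped* on a plate if $\psi=\partial_z\psi=0$ there. Write $B_r^+(x)=B_r(x)\cap\{z>0\}$, where $x$ lies in the closed upper half-space.

We use the local $L^p$ estimates of [ADN], combined with Sobolev embedding, in the following form. If $\psi\in H^2(B_{2r}^+)$ is clamped on $B_{2r}\cap\{z=0\}$, then
$$
r^k\sup_{B_r^+}|\nabla^k\psi|\lesssim r^4\|\Delta^2\psi\|_{L^\infty(B_{2r}^+)}+r^{-d/2}\|\psi\|_{L^2(B_{2r}^+)} \tag{6}
$$
for $k\le3$. If $\Delta^2\psi=0$, this holds for all $k$.

Let $\varphi$ be the periodic solution of $\Delta^2\varphi=T$ that is clamped on both plates. Then
$$
u=\mathcal U\varphi:=(\nabla_y\partial_z\varphi,\,-\Delta_y\varphi),
$$
because this field solves the Stokes problem with pressure $\partial_z\Delta\varphi$.

**Lemma 1.** Fix $t$ and $y_1$. On $B_8^+((y_1,0))$ we can write $u=\mathcal U\psi+\tilde u$, where:

1. $\Delta^2\psi=T$, $\psi$ is clamped at $z=0$, and $\|\psi\|_{C^3}\lesssim1$.
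2. $\tilde u=(\tilde v,\tilde w)$ is divergence-free and vanishes at $z=0$. Also $|\nabla\tilde u|\lesssim H$, and $|\nabla^k\tilde u|\lesssim1$ for $k\ge3$.
3. If $R\ge\sigma(t,y_0)$ and $|y_1-y_0|\le2R$, then $|\nabla^k\tilde u|\lesssim R$ and $|\nabla^k\nabla_y\tilde u|\lesssim\ln R$ for all $k\ge0$.

*Proof.* All balls are centred at $(y_1,0)$. We first show that
$$
\|\varphi\|_{L^2(B_H^+)}\lesssim H^{4+d/2}. \tag{7}
$$
By scaling, take $H=1$. Test the equation on the infinite strip with $\omega\varphi$, where $\omega=\exp(-\epsilon\sqrt{1+|y-y_1|^2})$. Poincaré's inequality on vertical lines gives $\int\omega(\varphi^2+|\nabla\varphi|^2)\lesssim\int\omega|\nabla^2\varphi|^2$. For a small fixed $\epsilon$, the terms containing derivatives of $\omega$ can therefore be absorbed. This leaves $\int\omega|\nabla^2\varphi|^2\lesssim\int\omega|\varphi|$, which implies (7).

Put $r_j=2^{j+2}$, and let $N$ be maximal with $2r_N\le H$. For $1\le j\le N$, let $\psi_j\in H_0^2(\mathbb R^{d-1}\times(0,H))$ solve $\Delta^2\psi_j=T\mathbf 1_{B_{2r_j}^+}$. The energy identity and the inequality $\|\psi_j\|_{L^2(B_{2r_j}^+)}\lesssim r_j^2\|\partial_z^2\psi_j\|_{L^2}$ give $\|\psi_j\|_{L^2(B_{2r_j}^+)}\lesssim r_j^{4+d/2}$.

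Set $\psi_{N+1}=\varphi$ and $u_j=(v_j,w_j)=\mathcal U(\psi_{j+1}-\psi_j)$. The difference $\psi_{j+1}-\psi_j$ is biharmonic in $B_{2r_j}^+$. Hence (6) and (7) give, on $B_{r_j}^+$,
$$
|\nabla^k\psi_j|\lesssim r_j^{4-k}\quad(k\le3),\qquad|\nabla^ku_j|\lesssim r_j^{2-k}\quad(k\ge0). \tag{8}
$$
Take $\psi=\psi_1$ and $\tilde u=\sum_{j=1}^Nu_j$. Claims 1 and 2 follow. Claim 3 also follows if $R>r_N$, since $|\nabla^2\tilde u|\lesssim N\lesssim\ln R$ and $\tilde u,\nabla_y\tilde u$ vanish on the wall.

If $R\le r_N$, choose $j$ with $R\le r_j\le3R$. Fix $z\in[0,1]$, and on the disc $|y-y_1|<r_j/2$ consider
$$
g(y)=\sum_{i\ge j}\partial_zv_i(y,z)=\partial_zv(y,z)-\nabla_y\partial_z^2\psi_j(y,z).
$$
By (8), $|g|\le s+CR$ and $|\nabla_y^2g|\lesssim1/R$. The disc lies within distance $4R$ of $y_0$, so the mean of $|g|$ over it is $O(R)$. The same then holds for the affine Taylor polynomial of $g$ at $y_1$. Therefore $|g(y_1)|+R|\nabla_yg(y_1)|\lesssim R$. Adding the terms with $i<j$ gives
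$$
|\partial_z\tilde v(y_1,z)|\lesssim R,\qquad|\nabla_y\partial_z\tilde v(y_1,z)|\lesssim\ln R\qquad(0\le z\le1).
$$
The first bound at $z=0$ and $z=1$, together with claim 2, gives $|\partial_z^2\tilde v(y_1,0)|\lesssim R$. On the wall, all purely horizontal derivatives of $\tilde u$ and of $\partial_z\tilde w$ vanish, and $\partial_z^2\tilde w=-\nabla_y\cdot\partial_z\tilde v$. This accounts for all derivatives of order at most two at $(y_1,0)$. Taylor's formula and claim 2 now give claim 3. ∎

In particular, $s,\sigma,\Sigma\lesssim H$. Under the hypothesis of claim 3, integration from the wall gives
$$
|v(t,y_1,z)|\lesssim Rz,\qquad|w(t,y_1,z)|\lesssim z+z^2\ln R\qquad(z\le2). \tag{9}
$$

The next lemma uses the weighted Rellich identity of [DOR], with its boundary term retained.

**Lemma 2.** $\langle s^2\rangle\lesssim(1+Nu)L$.

*Proof.* Let $g(z)$ be smooth and clamped at $0$ and $H$, and put $\phi=g/z^2$. Two integrations by parts give $\int_0^H gg''''/z=2\phi(0)^2+\int_0^H(z\phi)''(z^2\phi)''$. Moreover,
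$$
(z\phi)''(z^2\phi)''=z^3\phi''^2+(3z^2\phi'^2+2z\phi\phi'+\phi^2)'.
$$
This proves the first identity below; the second is another integration by parts:
$$
\int_0^H\frac{gg''''}z=\phi(0)^2+\int_0^Hz^3\phi''^2,\qquad-\int_0^H\frac{gg''}z=\int_0^Hz\,\big((g/z)'\big)^2\ge0 .
$$

Let $G=\nabla_y\varphi=\int_0^zv$, and now write $\phi=G/z^2$. Then
$$
\overline{wT}=\overline{G\cdot\Delta^2G}=\overline{G\cdot\partial_z^4G}-2\,\overline{\nabla_yG:\partial_z^2\nabla_yG}+\overline{|\Delta_yG|^2}.
$$
Since $\partial_z\phi=0$ at $z=H$, Cauchy–Schwarz gives $|\partial_z\phi(y,1)|^2\le\int_0^Hz^3|\partial_z^2\phi|^2dz$. Hence
$$
\overline{|\phi(\cdot,0)|^2}+\overline{|\partial_z\phi(\cdot,1)|^2}\le\int_0^H\frac{\overline{wT}}z\,dz .
$$

By claims 1 and 2 of Lemma 1, for each $(t,y)$ there are vectors $a,b$ with $\partial_zv=a+bz+O(1)$ on $[0,1]$. It follows that $\phi(y,0)=a/2+O(1)$ and
$$
\partial_z\phi(y,1)=v(y,1)-2\int_0^1v\,dz=b/6+O(1).
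$$
Therefore $\overline{s^2}\lesssim1+\int_0^H\overline{wT}\,z^{-1}dz$.

By (9) with $R\sim H$, the part $z\le1$ of this integral is $O(L)$. For the rest,
$$
\int_1^H\frac{\overline{wT}}z\,dz=\int_1^H\frac{J+\partial_z\bar T}z\,dz\le\int_1^H\frac Jz\,dz+1 .
$$
Average in time and use (1). ∎

The Hardy–Littlewood inequality in $y$ and then in $t$ gives $\langle\Sigma^2\rangle\lesssim1+\langle s^2\rangle$. Its constant is independent of $\Lambda$ by scaling. This proves (5).

## 3. A Caccioppoli inequality in the maximum norm

Fix $(t_0,y_0)$ with $t_0\ge1$, and translate it to $(0,0)$. In Sections 3 and 4, the symbols $\Sigma,\kappa,\lambda$ denote the values at this point. Put
$$
\theta=1-T,\qquad\mathcal P=\partial_t+u\cdot\nabla-\Delta,\qquad\beta(t)=1+\sigma(t,0)/\Sigma .
$$
The function $\beta\ge1$ is continuous, $\beta(0)\le2$, and
$$
\int_{-\tau}^0\beta\,dt\le2\tau\qquad(0<\tau\le1). \tag{10}
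$$
For $|y_1|\le2\Sigma$ we always apply Lemma 1 with $R=\Sigma\beta(t)$. Then $\ln R\le2\kappa^2\beta^{1/2}$. By (9), there is $C_0=C_0(d)\ge1$ such that
$$
|v|\le C_0\Sigma\beta z,\qquad|w|\lesssim z+\kappa^2\beta^{1/2}z^2\qquad(|y|\le2\Sigma,\ z\le2). \tag{11}
$$

**Domains.** Let $c=1/(16C_0)$ and
$$
\rho(t,y)=\frac{|y|^2}{\Sigma^2}-8C_0\int_t^0\beta\,dt'.
$$
For $1<a<2$, $0<\tau\le c\kappa^{-2}$ and $0\le r\le1$, define
$$
Q_a(\tau,r)=\{-a\tau<t\le0,\ \ \rho<a,\ \ 0\le z<a,\ \ r/z<a\}.
$$
The last condition is omitted when $r=0$. On these sets, (10) and (11) give
$$
|y|<2\Sigma,\qquad(\partial_t+u\cdot\nabla)\rho\ge0. \tag{12}
$$

**Seminorms.** We use a seminorm of Kato type. Call $\Phi\in C^1_tC^2_x(Q_a)$ *admissible for $f$* if
$$
\Phi\ge0,\qquad\mathcal P\Phi\ge|f|,\qquad\partial_z\Phi=0\ \text{ on }Q_a\cap\{z=0\}.
$$
Let $[f]_a$ be the infimum of $\sup_{Q_a}\Phi$ over all admissible $\Phi$, and let $\|f\|_a=[\,|f|^2]_a^{1/2}$. The seminorm $[f]_a$ is monotone in $|f|$ and in the domain. Also
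$$
[fg]_a\le\|f\|_a\|g\|_a,\qquad[\beta]_a\le4\tau. \tag{13}
$$
The first inequality follows from $2|fg|\le\epsilon f^2+\epsilon^{-1}g^2$ by optimizing in $\epsilon$. For the second, take $\Phi=\int_{-2\tau}^t\beta$. Finally, put
$$
E_a(h)=\sup_{Q_a}|h|+\|\nabla h\|_a .
$$

**Lemma 3.** Let $1<a'<a<2$. Put $\delta=\sqrt\tau$ if $r=0$, and $\delta=\min(\sqrt\tau,r)$ otherwise. If $h$ is smooth and $h\,\partial_zh=0$ on $Q_a\cap\{z=0\}$, then
$$
E_{a'}(h)\lesssim\delta^{-1}\|h\|_a+[\mathcal Ph]_a .
$$

*Proof.* Let $\eta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,a']$ and to $0$ on $[(a+a')/2,\infty)$. Set
$$
\chi=\eta(\rho)\,\eta(-t/\tau)\,\eta(z)\,\eta(r/z).
$$
Then $|\nabla\chi|^2+|\Delta\chi|\lesssim\delta^{-2}$ and $z|\partial_z\chi|\lesssim1$. By (11) and (12),
$$
(\partial_t+u\cdot\nabla)\chi\le C\tau^{-1}+C\kappa^2\beta^{1/2}.
$$
Let $M=\sup|\chi h|$. The product rule and Young's inequality give
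$$
\mathcal P(\chi^2h^2)+\chi^2|\nabla h|^2\le f:=C\delta^{-2}h^2+CM\big(|\mathcal Ph|+\kappa^2\beta^{1/2}|h|\big).
$$

Let $\Phi$ be admissible for $f$, and put $F=\chi^2h^2-\Phi$. Then $\mathcal PF\le0$, $\partial_zF=0$ on the wall, and $F\le0$ outside a compact subset of $Q_a$.

We claim that $F\le0$. Otherwise $F-\epsilon(t+2\tau)$ has a positive maximum for some $\epsilon>0$. At that point $\partial_tF\ge\epsilon$, $\nabla F=0$ and $\Delta F\le0$; on the wall this uses $\partial_zF=0$. Hence $\mathcal PF>0$, a contradiction.

Thus $M^2\le\sup\Phi$, and $-F\le\Phi$ is admissible for $\chi^2|\nabla h|^2$. Taking the infimum over $\Phi$ and using (13),
$$
M^2+\|\chi\nabla h\|_a^2\le2[f]_a\lesssim\delta^{-2}\|h\|_a^2+M\big([\mathcal Ph]_a+\kappa^2\sqrt\tau\,\|h\|_a\big).
$$
Since $\kappa^2\sqrt\tau\le\tau^{-1/2}\le\delta^{-1}$, Young's inequality finishes the proof. ∎

On the wall $\theta=0$, and the equation gives $\partial_z^2\theta=0$ there. So the boundary hypothesis of Lemma 3 holds for the components of $\partial_z^n\nabla_y^m\theta$ whenever $n\le2$.

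## 4. Proof of Theorem 2

Each inductive claim below is asserted for every $a\in(1,2)$, with a constant depending on $a$. The passage from $a$ to $a'$ in Lemma 3 is therefore harmless. Since $\mathcal P\theta=0$, Leibniz's rule gives
$$
|\mathcal P\partial_z^n\nabla_y^m\theta|\lesssim\sum_{\substack{i\le n,\ j\le m\\ i+j\ge1}}\Big(|\partial_z^i\nabla_y^jv|\,|\partial_z^{n-i}\nabla_y^{m-j+1}\theta|+|\partial_z^i\nabla_y^jw|\,|\partial_z^{n-i+1}\nabla_y^{m-j}\theta|\Big). \tag{14}
$$

### Step 1. Horizontal derivatives

Take $\tau=c\kappa^{-2}$ and $r=0$. We claim that
$$
E_a(\nabla_y^m\theta)\lesssim\kappa^m\qquad(m\ge0). \tag{15}
$$
For $m=0$, the function $(1-\theta^2)/2$ is admissible for $|\nabla\theta|^2$.

Assume (15) for all orders below $m$. Let $(t,x)\in Q_a$, and take $\psi$ from Lemma 1 with $y_1$ the horizontal coordinate of $x$. At time $t$, a set $B^+_{\delta_0}(x)$ with $\delta_0=\delta_0(a)>0$ lies in $Q_{(a+2)/2}$. The functions $\nabla_y^b\psi$ are clamped and solve $\Delta^2\nabla_y^b\psi=\nabla_y^bT$. Applying (6) successively for $b=1,\dots,m-1$ on shrinking balls, we obtain at $(t,x)$
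$$
|\nabla^3\nabla_y^b\psi|\lesssim\kappa^b\qquad(0\le b\le m-1). \tag{16}
$$
Together with claim 3 of Lemma 1, this gives
$$
|\nabla_y^ju|\lesssim\beta^{1/2}\kappa^{j+1}\qquad(1\le j\le m). \tag{17}
$$
By (13) and (14),
$$
[\mathcal P\nabla_y^m\theta]_a\lesssim\sum_{j=1}^m\sqrt\tau\,\kappa^{j+1}\kappa^{m-j}\lesssim\kappa^m .
$$
Also $\tau^{-1/2}\|\nabla_y^m\theta\|_a\lesssim\kappa\,E_a(\nabla_y^{m-1}\theta)\lesssim\kappa^m$. Lemma 3 closes the induction. Thus (15)–(17) hold for all orders.

### Step 2. Vertical derivatives

From now on $\tau=c\lambda^{-2}$. For $0<r\le1/\lambda$, define
$$
A_k=\kappa^k\ \ (k\le0),\qquad A_k=\lambda^k\ \ (0\le k\le2),\qquad A_k=\lambda^2r^{2-k}\ \ (k\ge2).
$$
The ratios $A_{k+1}/A_k$ are nondecreasing and lie in $[\kappa,1/r]$. In particular, $A_iA_k\le A_{i+k}$ for $i,k\ge0$. We claim that
$$
E_a(\partial_z^n\nabla_y^m\theta)\lesssim\kappa^mA_n \tag{18}
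$$
on $Q_a(\tau,0)$ for $n\le2$, and on $Q_a(\tau,r)$ for all $n$, uniformly in $r$.

We use induction on $n$, and for fixed $n$ induction on $m$. The case $n=0$ follows from (15) by restriction. Let $n\ge1$.

We first bound the velocity. For $k\le n+1$ and $k+b\ge3$,
$$
|\partial_z^k\nabla_y^b\psi|\lesssim\kappa^bA_{k-3}.
$$
For $k\le3$ this is (16). For $k\ge4$ it follows by induction on $k$ from
$$
\partial_z^4\psi=T-2\partial_z^2\Delta_y\psi-\Delta_y^2\psi,
$$
using (18) with $k-4<n$ vertical derivatives and $\kappa A_l\le A_{l+1}$. Now add $\tilde u$, using claim 3 of Lemma 1 and $\partial_z\tilde w=-\nabla_y\cdot\tilde v$. For $1\le i\le n$ and $j\ge0$ this gives
$$
|\partial_z^i\nabla_y^jv|\lesssim\beta\,\Sigma\,\kappa^jA_{i-1},\qquad|\partial_z^i\nabla_y^jw|\lesssim\beta^{1/2}\kappa^{j+2}A_{(i-2)_+}. \tag{19}
$$

We estimate the seminorm $[\,\cdot\,]_a$ of each term in (14), using (13) and $\kappa\Sigma=\lambda^3$.

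- If $i=0$, then $j\ge1$. By (17), the term is bounded by
$$
\|\nabla_y^ju\|_a\,\|\nabla\partial_z^n\nabla_y^{m-j}\theta\|_a\lesssim\lambda^{-1}\kappa^{m+1}A_n\le\kappa^mA_n .
$$
- If $i\ge1$, the $v$-term is bounded by
$$
[\partial_z^i\nabla_y^jv]_a\,\sup|\partial_z^{n-i}\nabla_y^{m-j+1}\theta|\lesssim\lambda^{-2}\Sigma\kappa^{m+1}A_{i-1}A_{n-i}=\kappa^mA_1A_{i-1}A_{n-i}\le\kappa^mA_n .
$$
- If $i\ge1$, the $w$-term is bounded by
$$
\|\partial_z^i\nabla_y^jw\|_a\,\|\nabla\partial_z^{n-i}\nabla_y^{m-j}\theta\|_a\lesssim\lambda^{-1}\kappa^{m+2}A_{i-1}A_{n-i}\le\kappa^mA_n .
$$

Finally, $\delta^{-1}\|\partial_z^n\nabla_y^m\theta\|_a\lesssim\delta^{-1}\kappa^mA_{n-1}\lesssim\kappa^mA_n$. Here $\delta\sim1/\lambda$ for $n\le2$, where we work on $Q_a(\tau,0)$, and $\delta\sim r$ for $n\ge3$. Lemma 3 proves (18).

Put $\ell=\sqrt\tau\sim1/\lambda$. Taking $r=\ell/4$ in (18) proves (3) for $\ell/4\le z\le1$. Integrating (19) for $\partial_z^2w$ twice from the wall gives the bound on $w$ in (4).

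### Step 3. The sublayer $z<\ell/4$

**Lemma 4.** Let $\zeta$ be smooth on $\{-1\le t\le0,\ |y|\le1,\ 0\le z\le1\}$, with $|\zeta|\le1$ and $\zeta|_{z=0}=0$. Suppose that $f=(\partial_t-\Delta)\zeta$ satisfies
$$
|f|\le b(t),\qquad|\partial_z^if|\le b(t)\,z^{1-i}\quad(1\le i\le k),
$$
where $\int_{-\vartheta}^0b\,dt\le2\vartheta$ for all $\vartheta\le1$. Then $|\partial_z^k\zeta(0,0,z)|\lesssim z^{-(k-2)_+}$ for $0<z\le\frac14$.

*Proof.* We may assume $k\ge1$. Multiply $f$ by a spatial cutoff that equals $1$ on $\{|y|\le\frac12,\,z\le\frac12\}$, and extend it by zero to the half-space. The result $F$ obeys the same bounds up to a constant. Let
$$
\zeta_1(t)=\int_{-1}^te^{(t-t')\Delta_D}F(t')\,dt',
$$
where $\Delta_D$ is the Dirichlet Laplacian of the half-space. Then $|\zeta_1|\lesssim1$. The difference $\zeta-\zeta_1$ is bounded, vanishes on the wall, and is caloric where the cutoff equals $1$. By odd reflection, its derivatives at the points in question are bounded.

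It remains to estimate $\partial_z^k\zeta_1$. The horizontal heat semigroup is an $L^\infty$ contraction, so only the vertical one matters. At time $t'=-\vartheta$, write $F=F|_{z=0}+F_1$.

The vertical semigroup maps the constant $1$ to $\operatorname{erf}(z/2\sqrt\vartheta)$. Its $k$-th derivative is $O((z^2+\vartheta)^{-k/2})$. For $k=2$ it is in fact $O(z(z^2+\vartheta)^{-3/2})$.

The odd extension of $F_1$ is Lipschitz in $z$, and its derivative $g$ satisfies $|\partial_z^ig|\lesssim b|z|^{-i}$ for $i\le k-1$. If $G_\vartheta$ is the one-dimensional heat kernel, then
$$
|\partial_z^{k-1}(G_\vartheta*g)|\lesssim b\,(z^2+\vartheta)^{(1-k)/2}.
$$
For $\vartheta\ge z^2$, this follows by putting all derivatives on $G_\vartheta$. For $\vartheta<z^2$, split $g$ with a smooth cutoff supported in $|z'-z|\le z/2$ and equal to $1$ on $|z'-z|\le z/4$. Put the derivatives on the near part of $g$, and on the kernel for the remaining part.

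Hence $|\partial_z^k\zeta_1(0,0,z)|\lesssim\int_0^1K_k(\vartheta)\,b(-\vartheta)\,d\vartheta$, where
$$
K_1=\vartheta^{-1/2},\qquad K_2=\vartheta^{-1/2}+z(z^2+\vartheta)^{-3/2},\qquad K_k=(z^2+\vartheta)^{-k/2}\quad(k\ge3).
$$
Each $K_k$ is nonincreasing in $\vartheta$. The layer-cake formula and the hypothesis on $b$ bound the integral by $2\int_0^1K_k\,d\vartheta\lesssim z^{-(k-2)_+}$. ∎

The cylinder $\{-\ell^2\le t\le0,\ |y|\le\ell,\ 0\le z\le\ell\}$ lies in $Q_{3/2}(\tau,0)$. Integrating (19) from the wall gives
$$
|\nabla_y^jv|\lesssim z\beta\Sigma\kappa^j,\qquad|\partial_z^i\nabla_y^jw|\lesssim z^{2-i}\beta\kappa^{j+2}\quad(i=0,1).
$$
At a point of the cylinder with height $z>0$, use (18) and (19) with $r=z$. Since $zA_{k+1}\le A_k$, Leibniz's rule gives
$$
|\partial_z^N\nabla_y^m(u\cdot\nabla\theta)|\lesssim\beta\lambda^3\kappa^mA_{N-1}=
\begin{cases}\beta\kappa^m\lambda^4,&N=2,\\ \beta\kappa^m\lambda^5z^{3-N},&N\ge3.\end{cases}
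$$
Therefore, up to a constant factor, each component of
$$
\zeta(t,x)=\kappa^{-m}\lambda^{-2}(\partial_z^2\nabla_y^m\theta)(\ell^2t,\ell x)
$$
satisfies the hypotheses of Lemma 4 with $b(t)=\beta(\ell^2t)$. Taking $k=n-2$ proves (3) for $z\le\ell/4$ and $n\ge3$. For $n\le2$, (3) is already contained in (18).

### Step 4. The linear bound at the wall

Let $r=\kappa^{-2/3}$. On $\{-r^2\le t\le0,\ |y|\le\Sigma,\ 0\le z\le r\}$, set
$$
\Psi=d\Big(\frac{2z}r-\frac{z^2}{r^2}\Big)-\frac t{r^2}+\frac{|y|^2}{\Sigma^2}.
$$
Then $\Psi\ge z/r$, $(\partial_t-\Delta)\Psi\ge0$, and $\Psi\ge\theta$ on the parabolic boundary. By (11) and $\kappa^2r=r^{-2}$, we have $|u\cdot\nabla\Psi|\le C_1r^{-2}\beta\Psi$. Hence
$$
\exp\Big(C_1r^{-2}\int_{-r^2}^t\beta\,dt'\Big)\Psi
$$
is a supersolution. The comparison principle and (10) give $\theta(0,0,z)\lesssim z/r$ for $z\le r$. For $z\ge r$ this bound is trivial. This proves (4) and completes the proof of Theorem 2. ∎

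## 5. Proof of Theorem 1

**(a)** By (3) and $\kappa\le\lambda$,
$$
\big|z^{(n-4)_+}\nabla^n\nabla_y^mT\big|^{6/n}\lesssim\kappa^{6m/n}\lambda^6=(\ln\Sigma)^{1+3m/n}\,\Sigma^2 .
$$
Now apply both bounds in (5).

**(c)** The pointwise bounds follow from (3), (4) and $\kappa^2\lesssim L$. In particular $Nu\lesssim L^{1/3}$, so (5) gives $\langle\Sigma\rangle\lesssim L$. Since $(\ln\Sigma)^p\lesssim(\ln L)^p+\Sigma/L$, we obtain
$$
\langle\kappa^{2p}\rangle\lesssim(\ln L)^p\qquad(p>0). \tag{20}
$$
With (3) and (4), this proves (c). It also gives $Nu\lesssim(\ln L)^{1/3}$.

**(d)** Since $\bar w=0$, we have $\bar\theta(z)=\int_0^z(J+\overline{w\theta})\,dz'$. By (4), $|w\theta|\lesssim\kappa^{8/3}z^3$. Average in time and use (1) and (20).

**(b)** From (5), the bound on $Nu$ and Jensen's inequality,
$$
\langle\lambda^q\rangle\lesssim L^{q/6+\varepsilon}\qquad(0<q<6,\ \varepsilon>0). \tag{21}
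$$
By (3), the left side of (b) is therefore $O(L)$ for every $q<6$. By Hölder's inequality between the exponent $4$ and exponents close to $6$, it suffices to treat $q=4$.

A component of $\nabla^nT$ with at least one horizontal derivative contributes at most a constant times $\kappa^4\lambda^{4(n-1)/n}\lesssim\lambda^{3+\varepsilon}$.

For $\partial_z^nT$, fix $(t,y)$ and split $[0,1]$ into $N=\lceil\lambda\rceil$ equal intervals $I_0,\dots,I_{N-1}$, with $0\in I_0$. By (3), the interval $I_0$ contributes $O(\lambda^3)$. On every other interval, (3) gives $|\partial_z^kT|\lesssim\lambda^k$ for all $k$.

Let $o_j\le1$ be the oscillation of $T$ on $I_j$. Rescale $I_j$ to unit length, subtract a constant from $T$, and apply the Landau–Kolmogorov inequality
$$
\|g^{(n)}\|_\infty\lesssim\|g\|_\infty^{1-n/k}\|g\|_{C^k}^{n/k}
$$
with $k\ge n/\varepsilon$. This gives $|\partial_z^nT|\lesssim\lambda^no_j^{1-\varepsilon}$ on $I_j$ for $j\ge1$. Put $V=\int_0^1|\partial_zT|\,dz\ge\sum_jo_j$. Since $4/n\ge1$,
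$$
\int_0^1|\partial_z^nT|^{4/n}dz\lesssim\lambda^3+\lambda^3\sum_jo_j^{1-\varepsilon}\lesssim\lambda^3+\lambda^{3+\varepsilon}V^{1-\varepsilon}.
$$
By (1), $\langle V^2\rangle\le Nu$. The exponent $q_*=2(3+\varepsilon)/(1+\varepsilon)$ is less than $6$, so Hölder's inequality and (21) give
$$
\langle\lambda^{3+\varepsilon}V^{1-\varepsilon}\rangle\le\langle\lambda^{q_*}\rangle^{(1+\varepsilon)/2}\,Nu^{(1-\varepsilon)/2}\lesssim L^{1/2+\varepsilon}.
$$
The same bound holds for $\langle\lambda^{3+\varepsilon}\rangle$. This proves (b). ∎

## 6. Proof of Theorem 3

The flow consists of short bursts of strong shear. Fix $0\le\phi\in C_c^\infty(0,1)$, not identically zero. We will choose a large constant $P_0$ and a small constant $\epsilon$, both depending only on $\phi$.

Let $(P_0L)^{1/4}\le\mu\le H^{1/3}$ and $P=\mu^4/L\ge P_0$. Take $\eta\in C_c^\infty(0,1)$ with $0\le\eta\le1$ and $\int\eta=\epsilon$. Let $S$ be $P$-periodic, with $S(t)=\mu^3\eta(\mu^2t)$ on $[0,P]$. Then $0\le S\le H$ and $\langle S^2\rangle\le\mu^4/P=L$.

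Set $T=1-z/4+\frac12\operatorname{Re}\big(e^{iy_1}f(t,z)\big)$, where $y_1$ now denotes the first horizontal coordinate and
$$
\partial_tf+iSzf=\partial_z^2f-f,\qquad f(t,0)=0,\quad f(t,2)=1,\quad f(0,z)=f_*(z):=\frac{\sinh z}{\sinh2}.
$$
Then $T$ solves the advection–diffusion equation. Its initial datum is harmonic and its boundary values lie in $[0,1]$. Hence $0\le T\le1$ and $|f|\le1$.

On the $k$-th period, put $\Gamma(t)=\int_{kP}^tS\,dt'\in[0,\epsilon\mu]$ and
$$
I(t)=\int_0^1f\,\phi\,e^{i\Gamma z}\,dz,\qquad c_0=\int_0^1f_*\phi\,dz>0 .
$$
Between bursts, $\|f-f_*\|_{L^2}$ decays at least like $e^{-t}$. So $|I(kP)|\ge c_0/2$ if $P_0$ is large. When we differentiate $I$, the transport term cancels:
$$
|I'|=\Big|\int_0^1f\,(\partial_z^2-1)(\phi e^{i\Gamma z})\,dz\Big|\le C(1+\epsilon^2\mu^2),
$$
where $C$ depends only on $\phi$. For small $\epsilon$ and large $\mu$, it follows that $|I|\ge c_0/4$ on $[kP+\mu^{-2},\,kP+2\mu^{-2}]$.

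On this interval $\Gamma=\epsilon\mu$. Integrating by parts $n$ times and interpolating the intermediate derivatives gives
$$
\tfrac14c_0(\epsilon\mu)^n\le\|\partial_z^n(f\phi)\|_{L^1}\lesssim1+\|\partial_z^nf\|_{L^1(0,1)}.
$$
Thus $\|\partial_z^nf\|_{L^1(0,1)}\gtrsim\mu^n$ for a time $\mu^{-2}$ in each period. Since $q/n\ge1$,
$$
\Big\langle\int_0^1|\partial_z^nT|^{q/n}dz\Big\rangle\gtrsim\frac{\mu^{q-2}}P=L\mu^{q-6}.
$$
Choose $\mu=(P_0L)^{1/4}$ if $q\le6$, and $\mu=H^{1/3}$ if $q>6$. ∎

## References

- **[ADN]** S. Agmon, A. Douglis, L. Nirenberg, *Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I*, Comm. Pure Appl. Math. 12 (1959).
- **[CD]** P. Constantin, C. R. Doering, *Infinite Prandtl number convection*, J. Stat. Phys. 94 (1999).
- **[CM]** S. Chanillo, A. Malchiodi, *Sharp bounds on the Nusselt number in Rayleigh–Bénard convection and a bilinear estimate via Carleson measures*, Invent. Math. (2025); arXiv:2001.01662.
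- **[DOR]** C. R. Doering, F. Otto, M. G. Reznikoff, *Bounds on vertical heat transport for infinite-Prandtl-number Rayleigh–Bénard convection*, J. Fluid Mech. 560 (2006).
- **[OS]** F. Otto, C. Seis, *Rayleigh–Bénard convection: improved bounds on the Nusselt number*, J. Math. Phys. 52 (2011).
- **[S]** C. Seis, *Laminar boundary layers in convective heat transport*, Comm. Math. Phys. 324 (2013); arXiv:1212.2940.
- **[S2]** C. Seis, *Infinite Prandtl number convection with Navier-slip boundary conditions*, arXiv:2504.11051.
- **[SHWC]** O. Shishkina, S. Horn, S. Wagner, E. S. C. Ching, *Thermal boundary layer equation for turbulent Rayleigh–Bénard convection*, Phys. Rev. Lett. 114 (2015).
- **[V]** A. Vasseur, *Higher derivatives estimate for the 3D Navier–Stokes equation*, arXiv:0904.2422.
- **[Y]** J. Yang, *Vorticity interior trace estimates and higher derivative estimates via blow-up method*, arXiv:2308.09350.
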